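\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}
\begin{frontmatter}

\title{Exact asymptotics of the string percolation threshold for elliptically bounded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the String Percolation Model, deconfinement is associated with a cluster of overlapping discs that spans the interaction area. For an elliptical area the threshold has been studied by simulation. In this work we derive its thermodynamic limit and its leading dependence on the number of strings $N$ and the eccentricity $\varepsilon$. For the Uniform profile the correction is proportional to $N^{-1/2}$, and its dependence on $\varepsilon$ is given by a complete elliptic integral. For Gaussian and other decreasing profiles the limiting percolation probability has a jump. For the three usual Gaussian models the jump lies at filling factors $1.464$, $1.938$ and $3.604$. For every $\varepsilon>0$ we obtain its finite size shift, with the exact constant, from the correlation length of the homogeneous system. The shift depends on $N$ and $\varepsilon$ only through $N\sqrt{1-\varepsilon^2}$, and it decays no faster than $(\ln N)^{1/2}N^{-1/4}$. The proofs assume no scaling hypothesis and no value of a critical exponent.
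\end{abstract}

\end{frontmatter}

\section{Introduction}

Percolation entered statistical physics as a model of flow through a random medium \cite{BH}, and it has become a standard description of geometrical phase transitions \cite{SA}. One of its basic problems is to locate the density at which a spanning cluster appears. For penetrable discs scattered homogeneously on the plane, this happens at a filling factor $\eta_*$ whose numerical value is $1.128087$ \cite{MM}.

The String Percolation Model (SPM) applies this picture to high energy collisions \cite{Braun,BPR}. The color flux tubes stretched between the projectiles are seen in the transverse plane as discs, called strings. Their percolation is associated with the formation of the Quark Gluon Plasma. A collision differs from the homogeneous plane in three respects: the number of strings is finite, the interaction area is in general not circular, and the strings are denser at its center.

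Rodrigues, Ugoccioni and Dias de Deus \cite{RUD} found that a Gaussian profile raises the threshold, to about $1.5$ for the untruncated profile and the sizes they simulated. Ram\'irez, Fern\'andez T\'ellez and Bautista \cite{RFB} introduced the elliptical boundary. They simulated $N=13,55,96$ strings with four profiles, and $N=500$ with the Uniform one. They observed that the threshold falls with the eccentricity, and that this dependence fades as $N$ grows. Later work treated the covered area of these systems \cite{RP}, finite size scaling of string percolation \cite{Texca}, and percolation along softly confined layers \cite{LWD}. The thresholds in all these studies are numerical.

On the mathematical side, laws of large numbers for the largest cluster are known \cite{Penrose}, and so is the surface correction to its mean size for a homogeneous Poisson system in a cube \cite{CYG}. A slowly varying density is the subject of gradient percolation \cite{SRG}, whose front exponents were proved by Nolin on the triangular lattice \cite{Nolin}. That proof uses self-duality and exact exponents, which are not available for discs. None of these results gives the dependence of the string threshold on $N$ and $\varepsilon$.

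Here we derive this dependence for the model of Ref.~\cite{RFB}, keeping its fixed number of strings, its hard boundary and its spanning rule. Section 2 defines the model and lists the published results that we use. Section 3 gives the limiting percolation probability, and then the threshold for the Uniform and the Gaussian profiles. Section 4 contains the conclusions.

\section{A probabilistic model for string percolating systems}

Lengths are measured in units of the string radius, $r_0=1$. Given $N$, the filling factor $\eta$ and the eccentricity $\varepsilon\in[0,1)$, the semi-axes of the ellipse are fixed by
\begin{equation}
ab=N/\eta,\qquad b/a=q:=\sqrt{1-\varepsilon^2}.
\end{equation}
Put $A=a-1$, $B=b-1$, and $\rho^2=z_1^2/A^2+z_2^2/B^2$ for a point $z=(z_1,z_2)$. The $N$ centers are independent random points of $D=\{\rho\le1\}$. We write $D_t=\{\rho\le t\}$, and $\BB(z,r)$ for the closed disc of center $z$ and radius $r$.

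Two strings are neighbors if they overlap, that is, if their centers are at distance at most $2$. (Ref.~\cite{RFB} prints $r_0$ for this distance, but its overlapping discs and its value $1.13$ correspond to $2r_0$.) A \emph{chain} is a sequence of distinct strings, each a neighbor of the next.

A string is \emph{peripheral} if its center lies outside the ellipse $D'$ with semi-axes $a-2$ and $b-2$. The system \emph{spans} if its largest cluster contains two peripheral strings at distance greater than $2(b-2)$. Ties between clusters are broken by the labels of the strings. If $N_{\max}$ is the size of the largest cluster, the spanning probability and the percolation probability are
\begin{equation}
\Pi=\PP(\text{spanning}),\qquad P=\big\langle \mathbf 1_{\rm spanning}\,N_{\max}/N\big\rangle .
\end{equation}
Both are continuous in $\eta$. Given a level $h\in(0,1)$, we denote by $\eta_c$ any solution of $P=h$; Ref.~\cite{RFB} takes $h=1/2$. We denote by $\eta_s$ any solution of $\Pi=1/2$, which is the type of criterion used in Ref.~\cite{RUD}. Solutions are sought in a fixed compact interval of $(0,\infty)$, as large as we please.

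Throughout, $\varepsilon$ is fixed and $N\to\infty$. The positive constants $c,C$ do not depend on $N$ and may change from line to line. We have $(1-1/B)D\subset D'$ and $(1+\frac1{a-2})D'\subset D$. Hence, for large $N$, every peripheral center is within $A/B$ of $\partial D$, and every center within $q/2$ of $\partial D$ is peripheral.

\subsection{Density profiles}

The centers have probability density $f(\rho)/(\pi AB)$, where $\int_0^1 f(\rho)\,2\rho\,d\rho=1$. The local filling factor is then
\begin{equation}
u(z)=\frac{N}{AB}f(\rho)=\eta f(\rho)\Big[1+\frac{1+q}{b}+O(b^{-2})\Big].
\label{local}
\end{equation}
The Uniform profile is $f=1$. We call a profile \emph{decreasing} if $f$ is positive, continuously differentiable and strictly decreasing on $[0,1]$, with
\[
g:=-f'(1)/f(1)>0 .
\]
This class includes the Woods--Saxon profiles and the Gaussian profiles
\begin{equation}
f(\rho)=\frac{\kappa\,e^{-\kappa\rho^2}}{1-e^{-\kappa}},\qquad g=2\kappa .
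\end{equation}
The models $1s$, $2^{1/2}s$ and $2s$ of Ref.~\cite{RFB} have $\kappa=1/2$, $1$ and $2$.

\subsection{The homogeneous system}

Let $\PP_u$ be the law of Poisson centers of intensity $u/\pi$ on the plane. Paths and crossings always lie in the region covered by the discs. Let $p_u(s,R)$ be the probability of a path from $\BB(0,s)$ to $\partial\BB(0,R)$.

Our results are expressed through two functions. The first, $\theta(u)$, is the probability that a string added at the origin belongs to an infinite cluster. The second is the inverse correlation length
\begin{equation}
m(u)=\liminf_{R\to\infty}\,-R^{-1}\ln p_u(1,R),
\end{equation}
which is finite and non-increasing.

We use the Harris and BK inequalities \cite{MR}, the Mecke and Russo formulas \cite{LP}, and the following facts.
\begin{enumerate}
\item[(F1)] Consider rectangles of fixed shape and size $n$. Their crossing probability tends to $0$ exponentially in $n$ if $u<\eta_*$, stays away from $0$ and $1$ if $u=\eta_*$, and tends to $1$ exponentially if $u>\eta_*$ \cite{ATT}, \cite[Sec.~2.3]{MS}. In particular, $m(u)>0$ exactly when $u<\eta_*$.
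\item[(F2)] The function $\theta$ is continuous and vanishes exactly for $u\le\eta_*$ \cite{MR,ATT}. It is infinitely differentiable for $u>\eta_*$ \cite{LPZ}.
\item[(F3)] (Russo--Seymour--Welsh.) A lower bound on the crossing probability for one shape of rectangle gives a lower bound for any other shape, uniformly in the size $n\ge1$ and in $u$ \cite[Prop.~2.2]{MS}; see also \cite{KST}.
\item[(F4)] (Critical window \cite[Thm.~2.4]{MS}.) There are numbers $\alpha_n>0$ such that, for each $\zeta>0$, there are $c,C$ with the following properties for all $n\ge2$. If $|u-\eta_*|<c\alpha_n$, the crossing probability of an $n\times n$ square is within $\zeta$ of its critical value. If $u\ge\eta_*+C\alpha_n$, a $2n\times n$ rectangle is crossed lengthwise with probability at least $1-\zeta$.
\end{enumerate}
Ref.~\cite{MS} obtains (F4) by adapting Kesten's lattice argument, and gives the adaptation in outline. We use it only once, for the upper bound on the threshold in Theorem~\ref{t3}.

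We also use two standard comparisons between $N$ independent centers and a Poisson system with mean number $N$. First, conditioning on the total number shows that a probability in the former is at most $C\sqrt N$ times the same probability in the latter. Second, by Le Cam's inequality, the two can be coupled to agree in a region of area $V\ge1$ except with probability $O(V^2/N)$.

\section{Results}

\subsection{Percolation probability}

Put $\ell=(\ln a)^6$, and define
\begin{equation}
\eta_f=\frac{\eta_*}{f(1)},\qquad
\Theta(\eta)=\int_0^1\theta\big(\eta f(\rho)\big)f(\rho)\,2\rho\,d\rho,\qquad J=\Theta(\eta_f).
\end{equation}
Note that $J=0$ for the Uniform profile and $J>0$ for a decreasing one.

\begin{theorem}\label{t1}
Let $N\to\infty$ and let the filling factor tend to $\eta$.
\begin{enumerate}
\item[(a)] If $\eta<\eta_f$, then $\Pi\to0$ and $P\to0$.
\item[(b)] If $\eta>\eta_f$, then $\Pi\to1$ and $P\to\Theta(\eta)$.
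\item[(c)] If $\eta=\eta_f$, then $P=J\,\Pi+o(1)$. For a decreasing profile, with probability tending to one, every chain in $D_{1/2}$ of diameter at least $\ell$ belongs to the largest cluster.
\end{enumerate}
\end{theorem}

The proof rests on the uniqueness of large clusters. For boxes this is due to Penrose and Pisztora \cite{PePi}. We need it up to a curved boundary.

\begin{lemma}\label{l1}
Let $G=D_t$ with $1/2\le t\le1$, and suppose that $u(z)\ge u_0>\eta_*$ on $G$. Keep only the strings centered in $G$. Except with probability $O(a^{-4})$, exactly one cluster has diameter at least $\ell$. It is the largest cluster, and it has centers within $q/4$ of two opposite points $\pm z\in\partial G$.
\end{lemma}

\begin{proof}
Put $w=(\ln a)^2$, so that $\ell=w^3$. It suffices to treat the Poisson system, with failure probability $O(a^Ce^{-cw})$. The depth of a point is its distance to $\partial G$.

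\emph{The net.} Take the grid of squares of side $w$ with a vertex at the origin, and keep the squares that lie in $G$ at depth at least $1$. Require each rectangle formed by two adjacent kept squares to be crossed lengthwise. By (F1) this fails with probability $O(a^2e^{-cw})$. The crossings form a connected set, which we call the net of mesh $w$. Every point at depth at least $10w$ is surrounded by a circuit of the net lying within distance $3w$.

\emph{The teeth.} A tooth at $z\in\partial G$ is a chain centered in $G\cap\BB(z,40w)$ that starts within $q/4$ of $z$ and reaches depth $10w$. It covers $z$ and meets the net.

A tooth exists with probability at least $c$. To see this, take a right-angled cone around the inner normal at $z$. Place in it rectangles of geometrically growing size, alternately radial and transversal, so that consecutive lengthwise crossings must meet. If the first has a large fixed size, (F1) makes the sum of the failure probabilities less than $1/2$. We join the first crossing to $z$ by asking for a center in each of a bounded number of small cells, and apply the Harris inequality.

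Divide $\partial G$ into arcs of length between $100w^2$ and $200w^2$. Each arc offers $\lfloor w\rfloor$ independent trials for a tooth. So every arc has one, except with probability $O(ae^{-cw})$. In the same way, some pair of opposite points $\pm z$ has teeth at both.

\emph{Uniqueness.} Take a chain of diameter at least $\ell$, and the polygonal line through its centers. The line is covered by the discs and lies in $G$. If it reaches depth $10w$, it meets the net. Otherwise it runs along the boundary layer past a whole arc and its neighbors, so it meets a tooth.

Thus only the cluster of the net has diameter at least $\ell$, and it has at least $cb$ strings. By the Poisson tail bound, every other cluster has at most $C\ell^2$ strings.
\end{proof}

The construction also applies when the centers fill a half-plane or the whole plane. Use $w=R^{1/3}$ in a box of side $10R$ around a point $z$, and join the net to infinity by rectangles of doubling size. For a string added at $z$ we get, uniformly in $z$ and $u\ge u_0$,
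\begin{equation}
\PP_u(\text{its cluster is finite and reaches distance }R)\le Ce^{-cR^{1/3}}.
\label{tail}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $\eta<\eta_f$, then $u(z)$ is bounded by a subcritical constant within distance $2\ell$ of $\partial D$. By (F1) and a union bound, with probability tending to one no peripheral string is joined to distance $\ell$. This proves (a). If $\eta>\eta_f$, Lemma~\ref{l1} with $G=D$ gives $\Pi\to1$, because $2|z|-q/2>2(b-2)$.

Suppose now that $\eta>\eta_f$, or that $\eta=\eta_f$ and $f$ is decreasing. Lemma~\ref{l1} then applies to $D_t$ for every $t\in[1/2,1)$. Call a string interior if it lies in $D_t$ at depth greater than $\ell+2$. Let $Y$ count the interior strings whose cluster reaches distance $\ell$.

Near a given string, or near each of two distant strings, the system can be coupled to a homogeneous one with error $o(1)$. By \eqref{tail} and (F2), the mean of $Y/N$ tends to $\int_0^t\theta(\eta f)f\,2\rho\,d\rho$, and its variance tends to zero.

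With probability tending to one, the strings counted by $Y$ lie in one cluster, the other interior strings lie in clusters of size $O(\ell^2)$, and at most $C(1-t)N$ strings are not interior. For $t$ close to $1$, the largest cluster is therefore the one that contains the large cluster of $D_t$. Letting $t\to1$ gives $N_{\max}/N\to\Theta(\eta)$ in probability.

It remains to treat $f=1$ and $\eta=\eta_*$. Let $\theta_R(u)$ be the probability that the cluster of a string added at the origin has a center outside $\BB(0,R)$. For fixed $R$, every disc of radius $R$ holds $o(N)$ centers with probability tending to one. Hence $\limsup P\le\theta_R(\eta_*)$, which tends to $\theta(\eta_*)=0$ as $R\to\infty$.
\end{proof}

For a decreasing profile, then, the limit of $P$ jumps from $0$ to $J$ at $\eta_f$. To bound $J$ we use the argument of Duminil-Copin and Tassion \cite{DCT}, adapted to the continuum by Ziesche \cite{Z}, in the following form.

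\begin{lemma}\label{l2}
For $u>\eta_*$ we have $\theta'(u)\ge[1-\theta(u)]/\eta_*$. Hence $\theta(u)\ge1-e^{1-u/\eta_*}$.
\end{lemma}

\begin{proof}
For a bounded Borel set $S$, with strings added at $0$ and $y$, put
\[
\varphi_u(S)=\frac1\pi\int_{S^c}\PP_u(0\text{ is joined to }y\text{ through centers in }S)\,dy .
\]
Cut an infinite chain from $0$ at its first center $y_1\notin S$, then at the first later center outside $y_1+S$, and so on. The Mecke formula and the BK inequality give $\theta(v)\le[v\varphi_v(S)]^k$ for all $k$. Thus $\varphi_u(S)\ge\varphi_v(S)\ge1/v$ for all $v\in(\eta_*,u]$, and so $\varphi_u(S)\ge1/\eta_*$.

Now let $S$ be the random set of points of $\BB(0,R)$ at which an added string would not be joined to a center outside $\BB(0,R)$. Exploring the clusters from the outside examines only $S^c$. So, given $S$, the centers in $S$ are still Poisson. A point $y$ is pivotal for the event defining $\theta_R$ exactly when $0\in S$, $y\notin S$, and $0$ is joined to $y$ through $S$. Russo's formula gives
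\[
\theta_R'(u)=\big\langle\mathbf 1_{0\in S}\,\varphi_u(S)\big\rangle\ge[1-\theta_R(u)]/\eta_* .
\]
Integrate between two supercritical values of $u$ and let $R\to\infty$.
\end{proof}

For a Gaussian profile, the substitution $u=\eta_f f(\rho)$ shows that $J$ is the average of $\theta$ over $[\eta_*,e^\kappa\eta_*]$. With $v=e^\kappa-1$ we obtain
\begin{equation}
\eta_f=\eta_*\,\frac{e^\kappa-1}{\kappa},\qquad J\ge1-\frac{1-e^{-v}}{v}.
\label{gauss}
\end{equation}
Table~\ref{tab} lists the values. By Theorem~\ref{t1} and Lemma~\ref{l2}, $\eta_s\to\eta_f$ for every eccentricity. The same holds for $\eta_c$ if $h\le J$. If $h>J$, then $\eta_c$ tends to the root of $\Theta(\eta)=h$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
Profile & $\kappa$ & $\eta_f/\eta_*$ & $\eta_f$ & Jump $J$\\
\hline
Uniform & $0$ & $1$ & $1.128$ & $0$\\
$1s$ & $1/2$ & $2(\sqrt e-1)$ & $1.464$ & $>0.26$\\
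$2^{1/2}s$ & $1$ & $e-1$ & $1.938$ & $>0.52$\\
$2s$ & $2$ & $(e^2-1)/2$ & $3.604$ & $>0.84$\\
\hline
\end{tabular}
\caption{Limiting thresholds and bounds on the jump, from Eq.~\eqref{gauss}. Only the fourth column uses the numerical value of $\eta_*$ \cite{MM}.}
\label{tab}
\end{table}

\subsection{Percolation threshold for the Uniform profile}

Let $\theta(u,r)$ be the analogue of $\theta(u)$ when the centers fill a half-plane and the added string is at depth $r$. Until it reaches distance $r-2$, the cluster does not feel the boundary. By \eqref{tail},
\[
0\le\theta(u)-\theta(u,r)\le Ce^{-cr^{1/3}} .
\]
Also by \eqref{tail}, $\theta(u,r)$ is a locally uniform limit of continuous functions of $u$. Therefore
\begin{equation}
\tau(u)=\int_0^\infty[\theta(u)-\theta(u,r)]\,dr
\end{equation}
is finite and continuous for $u>\eta_*$. Let $E(\varepsilon)=\int_0^{\pi/2}(1-\varepsilon^2\sin^2\phi)^{1/2}d\phi$, and let $\eta_h$ be the root of $\theta(\eta_h)=h$.

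\begin{theorem}\label{t2}
For the Uniform profile and $0\le\varepsilon<1$,
\begin{equation}
\eta_c=\eta_h+\frac{\Delta(\varepsilon)+o(1)}{\sqrt N},\qquad
\Delta(\varepsilon)=\sqrt{\frac{\eta_h}{q}}\left[\frac{4\tau(\eta_h)}{\pi\theta'(\eta_h)}E(\varepsilon)-\eta_h(1+q)\right].
\label{unif}
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{t1} gives $\eta_c\to\eta_h>\eta_*$, so we work uniformly in a small neighborhood of $\eta_h$. By Lemma~\ref{l1}, $P$ differs by $O(a^{-4})$ from the probability that the cluster of the first string reaches distance $\ell$. This event depends on a region of area $O(\ell^2)$, so
\[
P=\frac1{\pi AB}\int_D\theta_D(z)\,dz+O(\ell^4/N).
\]
Here $\theta_D(z)$ is the probability of the same event for a string added at $z$ to a Poisson system in $D$ with $u=N/(AB)$.

If the depth $r$ of $z$ exceeds $\ell+2$, then $\theta_D(z)=\theta(u)+O(a^{-4})$ by \eqref{tail}. Otherwise, replace $D$ by its tangent half-plane at the boundary point nearest to $z$. The curvature is $O(1/a)$, so this changes an area $O(\ell^3/a)$ of $\BB(z,\ell+2)$. Hence $\theta_D(z)=\theta(u,r)+O(\ell^3/a)$.

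The boundary layer has area $O(a\ell)$. Its area element, in arc length and depth, is $1+O(\ell/a)$. The perimeter of $D$ is $4aE(\varepsilon)+O(1)$. Integrating and using \eqref{local},
\begin{equation}
P=\theta(\eta)+\frac1b\Big[(1+q)\,\eta\,\theta'(\eta)-\frac4\pi E(\varepsilon)\,\tau(\eta)\Big]+o(1/b).
\end{equation}
Now $b=(Nq/\eta)^{1/2}$, and $\theta'(\eta_h)>0$ by Lemma~\ref{l2}. Solving $P=h$ gives \eqref{unif}.
\end{proof}

We can eliminate $\tau/\theta'$ between the ellipse and the circle:
\begin{equation}
\Delta(\varepsilon)=\frac1{\sqrt q}\left[\frac{2E(\varepsilon)}{\pi}\,\Delta(0)+\eta_h^{3/2}\Big(\frac{4E(\varepsilon)}{\pi}-1-q\Big)\right].
\label{circ}
\end{equation}
The circular system thus determines the correction for every ellipse. For small eccentricity the terms in $\varepsilon^2$ cancel:
\[
\Delta(\varepsilon)=\Delta(0)+\frac{3\Delta(0)+2\eta_h^{3/2}}{64}\,\varepsilon^4+O(\varepsilon^6).
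\]

\subsection{Percolation threshold for Gaussian and other decreasing profiles}

Slightly below $\eta_f$, a supercritical core is separated from the boundary by a thin subcritical layer. The system spans when rare chains cross this layer. The threshold is fixed by the balance between the cost of one crossing and the number of places where it can occur.

Put $\mu(x)=m(\eta_*e^{-x})$ and $M(x)=\int_0^x\mu(y)\,dy$. The function $\mu$ is non-decreasing and vanishes exactly for $x\le0$. So $M$ is convex, with $M(0)=0$. For $L>0$, let $\delta(L)$ be the unique root in $(0,1)$ of
\begin{equation}
L\,M(\delta)=g\ln(1/\delta).
\label{balance}
\end{equation}
It decreases to $0$ as $L\to\infty$. Finally, let $b_N=(Nq/\eta_f)^{1/2}$ be the minor semi-axis at $\eta=\eta_f$.

\begin{theorem}\label{t3}
Let the profile be decreasing and let $0<h<J$. For $0<\varepsilon<1$,
\begin{equation}
\eta_c=\eta_f\big[1-(1+o(1))\,\delta(b_N)\big].
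\label{main}
\end{equation}
For $\varepsilon=0$, $\eta_c\ge\eta_f[1-(1+o(1))\,\delta(2b_N)]$. Both statements also hold for $\eta_s$.
\end{theorem}

By Table~\ref{tab}, the level $h=1/2$ is covered for the models $2^{1/2}s$ and $2s$. The statement on $\eta_s$ holds for every decreasing profile.

We need the cost of a connection with errors that are uniform as $u\to\eta_*$. We obtain it by running the classical sub- and supermultiplicative arguments \cite[Ch.~6]{Grimmett} on blocks of size $s$; see \cite{DC} for related near-critical estimates on a lattice.

For $|z-z'|=Ks$, a \emph{link} from $z$ to $z'$ consists of two paths. One joins $\BB(z,s)$ to $\BB(z',s)$ inside $\BB(z,Ks)$. The other is a circuit around $z$ in $\BB(z,2s)\setminus\BB(z,s)$. For $K\ge5$, the circuits connect consecutive links along a line.

\begin{lemma}\label{l3}
There is $s_0$ such that, for $\eta_*/e\le u\le\eta_*$, $s\ge s_0$, $K\ge10$ and $m=m(u)$,
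\begin{equation}
cK^{-2}e^{-(K+2)ms}\le p_u(s,Ks)\le CKe^{-(K-2)ms},
\label{two}
\end{equation}
with absolute constants. If $ms\le H$, a link has probability at least $c_HK^{-3}e^{-Kms}$. Moreover, $\mu(x)\le Cx$ for small $x>0$.
\end{lemma}

\begin{proof}
Write $R=Ks$ and $p=p_u(s,R)$.

\emph{Lower bound.} Here $s\ge10$ suffices. Take a chain from $\BB(0,1)$ to distance $L$, with first center $y_0$. Follow it from $y_j$ up to the first center at distance at least $R+s$ from $y_j$, and call the next center $y_{j+1}$. This produces at least $L/(R+2s)-2$ pieces with no string in common.

Let $y_j^*$ be the point of $s\mathbb Z^2$ nearest to $y_j$. Piece $j$ joins $\BB(y_j^*,s)$ to $\partial\BB(y_j^*,R)$. Given $y_j^*$, there are at most $CK^2$ choices for $y_{j+1}^*$. If $CK^2p<1$, the BK inequality gives
\[
p_u(1,L)\le(CK^2p)^{L/(R+2s)-2}.
\]
Letting $L\to\infty$ yields $CK^2p\ge e^{-m(R+2s)}$. This is trivially true if $CK^2p\ge1$.

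\emph{Links.} Let $s\ge s_0=1000$ and $ms\le H$. The lower bound gives $p_u(s/100,s/10)\ge c_H$. Such a connection crosses one of four rectangles of fixed shape in the short direction. By (F3) and the Harris inequality, the circuit of a link has probability at least $c_H$.

The circle $\partial\BB(z,R)$ is covered by $CK$ discs of radius $s$ centered on it. By rotation invariance and the Harris inequality, a link has probability at least $c_Hp/K$, for any $K\ge5$. Together with the lower bound, this proves the claim on links.

\emph{Upper bound.} Let $H_0=s_0\,m(\eta_*/e)$, and suppose first that $ms\le H_0$. Cover $\BB(0,2s)$ by strings and place $\lceil L/R\rceil+1$ links in a row. The Harris inequality gives
\[
p_u(1,L)\ge c(s)\,(cp/K)^{L/R+2}.
\]
Letting $L\to\infty$ gives $p\le CKe^{-mR}$, for any $K\ge5$.

If $ms>H_0$, put $s'=H_0/m\in[s_0,s)$. Cover $\partial\BB(0,s)$ by $Cs/s'$ discs of radius $s'$ centered on it. Then
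\[
p\le C\frac{s}{s'}\,p_u\big(s',(K-1)s\big)\le CK(ms)^2e^{-(K-1)ms}\le CKe^{-(K-2)ms}.
\]

\emph{Linear bound.} We follow the idea of Ref.~\cite{CCFS}. Let $u=\eta_*e^{-x}$. In $\BB(0,11s)$, the laws $\PP_u$ and $\PP_{\eta_*}$ differ only through the Poisson number of centers, so their total variation distance is at most $Csx$. By (F1), $p_{\eta_*}(s,10s)\ge c$. Taking $s=c'/x$ with $c'$ small gives $p_u(s,10s)\ge c/2$. The upper bound in \eqref{two} then forces $ms\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Theorem~\ref{t1}, $\eta_c$ and $\eta_s$ tend to $\eta_f$. Let $\delta=\delta(b_N)$, and consider any sequence $\eta=\eta_fe^{-\lambda\delta}$ tending to $\eta_f$, where $\lambda$ may depend on $N$. Fix $\gamma\in(0,1/4)$. For $\varepsilon>0$ we show that
\[
\Pi\to0\ \text{ if }\lambda\ge1+3\gamma,\qquad \Pi\to1\ \text{ if }\lambda\le1-3\gamma .
\]
Since $P=J\Pi+o(1)$ and $\gamma$ is arbitrary, this proves \eqref{main}.

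\emph{Step 1: scales.} Put
\[
\Lambda=\ln\frac1\delta,\qquad W=\frac{b_N\delta}{g},\qquad s=\frac W\Lambda,\qquad K=\Lambda^{1/2},\qquad R=Ks .
\]
By \eqref{balance} and the bound $M(\delta)\le C\delta^2$,
\begin{equation}
\frac W\delta M(\delta)=\Lambda,\qquad s=\frac{\delta}{M(\delta)}\ge\frac c\delta .
\label{scales}
\end{equation}
Hence $1\ll s\ll R\ll W\ll b$, and $\sqrt N\ge c\delta^{-2}$. With probability tending to one, our $N$ centers therefore contain a Poisson system $X^-$ of mean $N(1-\delta^{3/2})$, and are contained in a Poisson system $X^+$ of mean $N(1+\delta^{3/2})$.

The function $d(z)=B(1-\rho)$ satisfies $|d(z)-d(z')|\le|z-z'|$. Write the local filling factor of $X^\pm$ as $\eta_*e^{-x(z)}$. By \eqref{local} and the definition of $g$,
\begin{equation}
x(z)=\delta\,\big[\lambda-d(z)/W+o(1)\big]
\label{layer}
\end{equation}
uniformly for $0\le d\le CW$, for any fixed $C$.

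\emph{Step 2: no spanning for $\lambda\ge1+3\gamma$.} We work with $X^+$. For $z\in\partial D$, let $U_z$ be the event that a path joins $\BB(z,s)$ to $\partial\BB(z,2W)$. Put
\[
x_j=\delta\,[1+2\gamma-(j+1)R/W],
\]
and let $n$ be the first index with $x_n\le0$. Then $n\le2\Lambda^{1/2}$.

On $U_z$, each annulus $jR\le|y-z|\le(j+1)R-s$ with $1\le j<n$ is crossed. These crossings are independent, because the gaps have width $s>2$. The strings that meet annulus $j$ are centered where $d\le(j+1)R$, and there $x\ge x_j$ by \eqref{layer}. Cover the inner circle by $C\Lambda$ discs of radius $s$. By \eqref{two}, with $K-1$ in place of $K$, the annulus is crossed with probability at most
\[
C\Lambda K\,e^{-(K-3)s\mu(x_j)}.
\]
The product of the prefactors is $e^{o(\Lambda)}$. Since $\mu$ is monotone, $M$ is convex and $x_1\ge(1+\gamma)\delta$,
\begin{equation}
\sum_{j=1}^{n-1}R\,\mu(x_j)\ge\frac W\delta M(x_1)\ge(1+\gamma)\frac W\delta M(\delta).
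\label{cost}
\end{equation}
By \eqref{scales}, $\PP(U_z)\le\delta^{1+\gamma-o(1)}$.

Place $O(b/s)=O(\Lambda/\delta)$ points $z$ on $\partial D$, with spacing between $s/2$ and $s$. The discs $\BB(z,s)$ contain all peripheral centers, so spanning implies some $U_z$. Hence $\Pi\le\delta^{\gamma-o(1)}+o(1)\to0$.

\emph{Step 3: the core for $\lambda\le1-3\gamma$.} In Steps 3--6 we work with $X^-$. By \eqref{scales}, $s\mu(\delta)\ge1$. At $u=\eta_*e^{-\delta}$, Eq.~\eqref{two} bounds the crossing probability of a square of side $K_0s$ by $CK_0^2e^{-K_0}$. For a large constant $K_0$, this is less than half the critical lower bound in (F1).

The first part of (F4) now gives $\alpha_{K_0s}\le C\delta$. By the second part, for any $\zeta>0$ there is $C_0$ such that, at $u=\eta_*e^{C_0\delta}$, a $2K_0s\times K_0s$ rectangle is crossed lengthwise with probability at least $1-\zeta$.

Consider a square lattice of spacing $2K_0s$. Call a bond good if the $3K_0s\times K_0s$ rectangle centered on it is crossed lengthwise and its two end squares are crossed transversally. A bond is good with probability at least $1-5\zeta$. Bonds with no common vertex are independent, and the crossings of adjacent good bonds are connected. Fix $\zeta$ small. The Peierls count of blocking dual paths shows that a $2w\times w$ rectangle fails to be crossed lengthwise with probability at most $Ce^{-cw/s}$.

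By \eqref{layer} and the monotonicity of $f$, the local filling factor is at least $\eta_*e^{C_0\delta}$ on the ellipse $\{d\ge(C_0+1)W\}$. Build there the net of Lemma~\ref{l1}, with mesh $w=C_1W$. It involves $O(\delta^{-2})$ rectangles, each failing with probability at most $C\delta^{cC_1}$. For large $C_1$, the net exists with probability tending to one. By Theorem~\ref{t1}(c), it belongs to the largest cluster.

Put $C_2=C_0+1+10C_1$. Every chain from $\{d\ge C_2W\}$ to a peripheral string meets the net.

\emph{Step 4: crossing the layer.} Take $z\in\partial D$ with $|z|\le(1+\gamma)B$. For this step only, extend $X^-$ outside $D$ with its boundary intensity. Put $y_j=z-jRz/|z|$ and $n=\lceil2C_2W/R\rceil$. We require a link from $y_j$ to $y_{j+1}$ for each $-1\le j<n$.

Link $j$ depends on the centers in $\BB(y_j,R+1)$, where $\max(d,0)\ge jR/(1+\gamma)-2R$. By \eqref{layer}, for large $N$ we have there
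\[
x\le\tilde x_j:=\delta\Big[1-\gamma-\frac{(j+2)R}{(1+\gamma)W}\Big].
\]
Also, $s\mu(\tilde x_j)\le s\mu((1-\gamma)\delta)\le sM(\delta)/(\gamma\delta)=1/\gamma$. So Lemma~\ref{l3} applies with $H=1/\gamma$; when $\tilde x_j\le0$ we apply it at $u=\eta_*$. By the Harris inequality, all the links occur with probability at least
\[
(c_HK^{-3})^{n+1}\exp\Big[-\sum_jR\,\mu(\tilde x_j)\Big].
\]
The prefactor is $e^{-o(\Lambda)}$, since $n=O(\Lambda^{1/2})$. By monotonicity and convexity,
\[
\sum_{j\ge-1}R\,\mu(\tilde x_j)\le(1+\gamma)\frac W\delta M\big((1-\gamma)\delta\big)\le(1-\gamma^2)\Lambda .
\]

The links contain a chain from $\{d\ge C_2W\}$ to a center outside $D$. Stop it just before it first leaves $D$. This realizes the event $F_z$ that a chain centered in $D\cap\BB(z,3C_2W)$ joins $\{d\ge C_2W\}$ to a center within distance $2$ of $\partial D$. The event $F_z$ does not involve the extension, and
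\[
\PP(F_z)\ge\delta^{1-\gamma^2+o(1)}.
\]

\emph{Step 5: reaching a peripheral string.} Let $T_z$ be the event that a chain centered in $D\cap\BB(z,4C_2W)$ joins $\{d\ge C_2W\}$ to a peripheral string.

On $F_z\setminus T_z$, the last center of the chain has depth between $q/2$ and $2$. On the segment from it to the nearest boundary point, take the point of depth $q/4$. Adding a string anywhere within $q/8$ of this point produces $T_z$.

Let $Q$ count the peripheral strings whose removal destroys $T_z$. By the Mecke formula,
\[
\langle Q\rangle\ge c\,\PP(F_z\setminus T_z).
\]
On the other hand $Q\le\mathbf 1_{T_z}$, because a chain can be stopped at its first peripheral string. Therefore $\PP(T_z)\ge c\,\PP(F_z)\ge\delta^{1-\gamma^2+o(1)}$.

\emph{Step 6: spanning.} Let $\Gamma$ be the arc of points $(A\sin\phi,B\cos\phi)$ with $\phi_0\le\phi\le\phi_1$. Choose $\phi_0>0$ small and $\phi_1>\phi_0$ close to it, both independent of $N$. Then $|z|\le(1+\gamma)B$ on $\Gamma$. Because $\varepsilon>0$, the distance between $\Gamma$ and $-\Gamma$ is at least $2(1+c)b$.

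Each of these two arcs holds $c/\delta$ points $z$ whose discs $\BB(z,4C_2W)$ are disjoint. The corresponding events $T_z$ are independent. So one of them occurs on each arc, except with probability at most $2\exp(-\delta^{-\gamma^2+o(1)})\to0$.

By Step 3, the two peripheral strings obtained belong to the largest cluster. Their distance is at least $2(1+c)b-8C_2W>2(b-2)$. Thus $\Pi\to1$.

\emph{Step 7: the circle.} Let $\varepsilon=0$, and repeat Steps 1 and 2 with $\delta=\delta(2b_N)$. Now $WM(\delta)/\delta=\Lambda/2$, and still $s\ge c/\delta$. For $\lambda\ge1+3\gamma$, Eq.~\eqref{cost} gives $\PP(U_z)\le\delta^{(1+\gamma)/2-o(1)}$.

If $|y|,|y'|\le b-1$ and $|y-y'|>2(b-2)$, the parallelogram law gives $|y+y'|^2<8b$. Spanning therefore requires $U_z\cap U_{z'}$ for two of the points of Step 2 with $|z+z'|\le2s+\sqrt{8b}$. These two events are independent. Since $b\le C\Lambda s/\delta\le C\Lambda s^2$, each $z$ has $O(\Lambda^{1/2})$ such partners. Hence
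\[
\Pi\le\delta^{-1-o(1)}\,\delta^{1+\gamma-o(1)}+o(1)\to0 .\qedhere
\]
\end{proof}

Inserting $M(\delta)\le C\delta^2$ in \eqref{balance} gives $\delta^2\ge c\ln(1/\delta)/b_N$. Under the hypotheses of Theorem~\ref{t3}, with $\varepsilon>0$, it follows that
\begin{equation}
\eta_f-\eta_c\ge c\,(\ln N)^{1/2}N^{-1/4}
\label{slow}
\end{equation}
for large $N$, and likewise for $\eta_s$.

\section{Discussion and conclusions}

We have determined the limit of the string percolation threshold in an ellipse, and its leading dependence on the number of strings and the eccentricity. The formulas involve only quantities of the homogeneous system.

For the Uniform profile, the spanning threshold tends to $\eta_*$. The threshold defined by $P=1/2$ tends instead to the strictly larger root of $\theta=1/2$, which refines the identification with $\eta_*$ in Ref.~\cite{RFB}. The eccentricity enters at order $N^{-1/2}$ through Eq.~\eqref{circ}, and for nearly circular systems only at order $\varepsilon^4N^{-1/2}$.

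For a decreasing profile, the core holds a finite fraction of the strings before it reaches the boundary. This is the origin of the jump $J$. Above the jump, $P$ keeps growing along $\Theta(\eta)<1$, so a single hyperbolic tangent cannot fit $P$ at large $N$.

By Eq.~\eqref{main}, the shifts for different nonzero eccentricities collapse asymptotically on one curve when plotted against $N\sqrt{1-\varepsilon^2}$. The leading term $\delta(b_N)$ grows with $\varepsilon$ and lowers the threshold, which is the direction observed in Ref.~\cite{RFB}. By Eq.~\eqref{slow}, the convergence is much slower than in the Uniform case. A Gaussian threshold measured at one system size should therefore not be used as a constant of the model.

The shift becomes fully explicit if we accept the universal law $\mu(x)\sim x^{4/3}/\xi_0$, where $\xi_0$ is the amplitude of the correlation length. To our knowledge this law is unproved for discs, and nothing above depends on it. Under this assumption, Eq.~\eqref{balance} gives, for $\varepsilon>0$,
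\begin{equation}
1-\frac{\eta_c}{\eta_f}\sim\Big(\frac{g\,\xi_0\sqrt{\eta_f}}{2}\Big)^{3/7}\,
\frac{(\ln N)^{3/7}}{N^{3/14}\,(1-\varepsilon^2)^{3/28}} .
\end{equation}
The exponent $3/7$ is that of gradient percolation \cite{SRG,Nolin}. Under the same assumption, the shift for the circle is asymptotically at most $2^{-3/7}\approx0.74$ times the value of this expression at $\varepsilon=0$. The circle is exceptional because its spanning rule asks for two almost antipodal contacts with the boundary.

Three points remain open. For the circle with a decreasing profile, we have the limit of the threshold but only one bound on its shift. For the $1s$ model we have proved only $J>0.26$, so applying Eq.~\eqref{main} at the level $h=1/2$ needs one numerical input on the homogeneous system; $\theta(1.3)>2/3$ would suffice. Finally, our results are asymptotic, and we have not bounded their errors at the smallest sizes relevant to pp collisions, where simulation is still needed.

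\end{document}
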